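\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Hb}{\overline H}
\newcommand{\e}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title[Weakly mixing Mather measures]{Weakly mixing Mather measures\\ and the deviation of minimizing orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{weak KAM theory, Mather measures, effective Hamiltonian, weak mixing}

\begin{abstract}
For almost every cohomology class, the minimizing orbits of a convex Hamiltonian on $\T^n$ stay within $O(\sqrt t)$ of a linear motion. We prove that the exponent $1/2$ is optimal, and that the angle variables formally produced by the cell problem need not exist. For every finite $k$ and in large dimension, we construct a $C^k$ Riemannian metric whose effective Hamiltonian is analytic with positive definite Hessian on an open cone. For almost every class in this cone, the unique Mather measure is weakly mixing and every backward characteristic deviates from linear motion by at least $t^{1/2-\eps}$.
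\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the long time behavior of the characteristics of the cell problem
\begin{equation}\label{cell}
H(x,P+Du)=\Hb(P)\qquad\text{in }\T^n,
\end{equation}
where $H$ is a Tonelli Hamiltonian and $P\in\R^n$ is a cohomology class. The \emph{effective Hamiltonian} $\Hb(P)$ is the only constant for which \eqref{cell} has viscosity solutions \cite{LPV}. Each solution comes with a family of action minimizing orbits $\xi:(-\infty,0]\to\R^n$, its \emph{backward characteristics}, whose statistics are described by the \emph{Mather measures} of the class $P$. The definitions are recalled in Section \ref{sec:wk}.

When \eqref{cell} has solutions $u_P$ that are smooth in $(x,P)$, the components of $x+D_Pu_P(x)$ are \emph{angle variables}: they evolve with constant velocity $D\Hb(P)$. The linear flow of frequency $D\Hb(P)$ is then a factor of the dynamics, and characteristics stay at bounded distance from a linear motion.

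In general $u_P$ is only Lipschitz in $x$, and need not be continuous in $P$. Two traces of the integrable picture nevertheless survive. First, if $\Hb$ is twice differentiable at $P$, every backward characteristic satisfies
\begin{equation}\label{sqrt}
|\xi(t)-\xi(0)-tD\Hb(P)|\leqslant C_P\sqrt{|t|}\qquad\text{for all }t\leqslant0,
\end{equation}
see \cite{Go} and \cite[Lemma 2.3]{MTY}. Since $\Hb$ is convex, this applies to almost every $P$. Second, Evans and Gomes \cite{EG} proved that, if $D\Hb(P)$ is non-resonant, the difference quotients approximating $x+D_Pu_P$ become equidistributed with respect to a Mather measure.

It is natural to ask whether more is true for almost every $P$: can the exponent in \eqref{sqrt} be lowered, and do angle variables exist at least as measurable functions? Our main result gives a negative answer to both questions.

\begin{theorem}\label{main}
Let $k\geqslant2$ be an integer and let $0<\gamma<1/2$. For every $n$ large enough, there exist a Riemannian metric $g$ of class $C^k$ on $\T^n$ and a nonempty open cone $\cC\subset\R^n$ such that the following holds for $H(x,\cdot)=\frac12|\cdot|_g^2$.
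\begin{itemize}
\item[(i)] On $\cC$, the function $\Hb$ is real analytic with positive definite Hessian. Every $P\in\cC$ has a unique Mather measure $\mu_P$.
\item[(ii)] For almost every $P\in\cC$, the geodesic flow is weakly mixing with respect to $\mu_P$.
\item[(iii)] For almost every $P\in\cC$, every backward characteristic $\xi$ of every solution of \eqref{cell} satisfies
\[
\max_{-T\leqslant t\leqslant0}|\xi(t)-\xi(0)-tD\Hb(P)|\geqslant T^\gamma\qquad\text{for all large }T.
\]
\end{itemize}
\end{theorem}

It suffices that $n\geqslant8(k+r)+27$, where $r$ is a positive integer with $\gamma<r/(2r+4k+12)$.

By (i), the frequency $D\Hb(P)$ is Diophantine for almost every $P\in\cC$. Yet by (ii) the dynamics has no quasi-periodic factor at all. In particular, the equidistribution theorem of \cite{EG} cannot be upgraded to a convergence result:

\begin{theorem}\label{angles}
For the metric of Theorem \ref{main} and for almost every $P\in\cC$, the following holds. For any choice $P'\mapsto u_{P'}$ of solutions of the cell problem and any $l\in\Z^n\setminus\{0\}$, the functions
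\[
X_\eps(x):=l\cdot x+\frac{u_{P+\eps l}(x)-u_P(x)}{\eps}\pmod 1
\]
do not converge in $\mu_P$-measure along any sequence $\eps\to0$.
\end{theorem}

The problem of deciding how far the change of variables $x\mapsto x+D_Pu_P$ can be made rigorous is the subject of \cite{EG}, see also \cite{Ev}. The speed at which $\xi(t)/t$ approaches $D\Hb(P)$ is singled out as an open problem in \cite[Remark 1]{MTY} and \cite[Section 3.2]{HTZ}. On $\T^2$, minimal geodesics stay at bounded distance from straight lines \cite{He,Ba88}, and so do the orbits on a KAM torus in any dimension. Hedlund's metrics on $\T^3$ \cite{He,Ba90} have minimal geodesics far from any line, but for almost every class their Mather measure is periodic. At a \emph{single} class anything can happen, since Ma\~n\'e's Lagrangians \cite{Ma92} make the invariant measures of any given flow minimizing. This applies for instance to the weakly mixing time changes of Liouville linear flows \cite{Fay}. To our knowledge, no example of either weak mixing or polynomial deviations was known for a set of classes of positive measure.

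The smoothness of our metrics is arbitrarily high but finite, and it is smaller than $n/8$. Theorem \ref{main} thus determines the best exponent in \eqref{sqrt} that is valid in all dimensions, within each class $C^k$. It does not cover $C^\infty$ Hamiltonians, nor does it give the best exponent in a fixed dimension.

The minimizing geodesics of our metric are forced to follow an odometer. At each turn around the first factor of $\T^n$, they may make an extra loop around the $i$-th factor, paying a price $s$ dictated by the odometer and earning the coordinate $c_i$ of the class. The prices are equidistributed in $[0,1]$, so the mean optimal gain is $c_i^2/2$, and $\Hb$ is analytic. During $(pq)^j$ turns, each of $q^j$ price levels is repeated $p^j$ times. The total gain then differs from its mean by $O((p/q)^j)$, while the number of loops differs from its mean by about $p^j$. For $p<q$ the first error is summable, which gives explicit subsolutions, and integration against closed measures identifies the Mather measures. The second error is responsible for (ii) and (iii).

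Several ingredients are classical. Minimizers are confined as in Hedlund's examples. Functions that are flat on a fractal set go back to Whitney \cite{Wh} and were used in Aubry--Mather theory in \cite{Mat04}. Finitely smooth odometers appear in \cite{BF}. The prices form a folded van der Corput sequence, and folding is a standard way to gain one order in quadrature \cite{Hi}. Weak mixing is proved by an eigenvalue criterion in the style of Veech \cite{Ve}, combined with the Erd\H os--Kahane counting argument \cite{PSS}.

Section \ref{sec:prel} contains notations and known results. In Section \ref{sec:odo} we solve a cohomological equation on the odometer. The metric is built in Section \ref{sec:metric}, and its Mather measures are described in Section \ref{sec:mather}. Theorems \ref{main} and \ref{angles} are proved in Section \ref{sec:proof}.

\numberwithin{equation}{section}

\section{Preliminaries}\label{sec:prel}

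\subsection{Notations}
Functions on $\T^n=\R^n/\Z^n$ are identified with periodic functions on $\R^n$. For $t\in\R$ we write $\e(t)=\exp(2\pi\mathrm it)$, $t_+=\max\{t,0\}$ and $\|t\|=\operatorname{dist}(t,\Z)$. The letter $C$ stands for a positive constant that may change from line to line.

We fix integers $k\geqslant2$ and $r\geqslant1$, and we set
\begin{equation}\label{param}
p=2^r,\qquad q=2^{r+2k+6},\qquad m=pq=2^d,\qquad\text{so that}\quad p/q=4^{-(k+3)}.
\end{equation}
We also fix $n=b+1$ with $b\geqslant4d+2$, that is, $n\geqslant8(k+r)+27$. A point of $\R^n$ is written $x=(x_0,y)$, with $y=(x_1,\dots,x_b)$.

We will use the following case of Whitney's extension theorem, see \cite[Chapter VI, Theorem 4]{St}.

\begin{prop}\label{whitney}
Let $Z\subset\R^{2d}$ be compact, and let $f:Z\to\R$ satisfy $|f|\leqslant M$ and $|f(z)-f(z')|\leqslant M|z-z'|^{k+3}$. Then $f$ has an extension to $\R^{2d}$ of class $C^{k+2}$, with norm at most $CM$, whose derivatives of orders $1,\dots,k+2$ vanish on $Z$.
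\end{prop}

\subsection{Weak KAM theory}\label{sec:wk}
Let $g$ be a $C^2$ metric on $\T^n$ and let $L(x,v)=\frac12|v|_g^2$. The facts below can be found in \cite{Mat91,Ma96,FS,Fa}.

Every solution $u_P$ of \eqref{cell} satisfies, along every Lipschitz curve $\xi$ in $\R^n$,
\begin{equation}\label{dom}
\Big[P\cdot\xi+u_P(\xi)\Big]_{t_1}^{t_2}\leqslant\int_{t_1}^{t_2}\big(L(\xi,\dot\xi)+\Hb(P)\big)\dd t\qquad\text{for }t_1<t_2.
\end{equation}
A curve $\xi:(-\infty,0]\to\R^n$ giving equality for all $t_1<t_2\leqslant0$ is a \emph{backward characteristic} of $u_P$. It is a geodesic with $\frac12|\dot\xi|_g^2=\Hb(P)$.

A probability measure $\mu$ on $\T^n\times\R^n$ is \emph{closed} if $\int|v|\dd\mu<\infty$ and $\int D\varphi(x)\cdot v\dd\mu=0$ for all $\varphi\in C^1(\T^n)$. One has
\begin{equation}\label{mane}
-\Hb(P)=\min_{\mu\text{ closed}}\int\big(L(x,v)-P\cdot v\big)\dd\mu.
\end{equation}
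The minimizers are the \emph{Mather measures} of the class $P$. They are invariant under the geodesic flow, and the orbits in their support give equality in \eqref{dom} for every solution $u_P$. If $\Hb$ is differentiable at $P$, they satisfy $\int v\dd\mu=D\Hb(P)$.

Finally, $\Hb(tP)=t^2\Hb(P)$ for $t>0$. The Mather measures and characteristics of $tP$ are those of $P$, with velocities multiplied by $t$.

\section{A cohomological equation on the odometer}\label{sec:odo}

Let $\Theta$ be the ring of $m$-adic integers $\theta=\sum_{j\geqslant0}\theta_jm^j$, with digits $0\leqslant\theta_j<m$. Its Haar measure is the only probability measure invariant under the \emph{odometer} $\theta\mapsto\theta+1$. We split each digit as $\theta_j=\alpha_j+p\beta_j$, with $0\leqslant\alpha_j<p$ and $0\leqslant\beta_j<q$, and we set
\[
\sigma(\theta)=\sum_{j\geqslant0}\beta_jq^{-j-1},\qquad s(\theta)=2\|\sigma(\theta)\|.
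\]
Both functions are uniformly distributed in $[0,1]$. For every $j\geqslant0$ we have
\begin{equation}\label{split}
q^j\sigma(\theta)=\lambda_j(\theta)+\sigma_j(\theta),\qquad\sigma_j(\theta):=\sum_{i\geqslant j}\beta_iq^{j-i-1}\in[0,1].
\end{equation}
Here $\lambda_j(\theta)\in\{0,\dots,q^j-1\}$ depends only on $\theta$ modulo $m^j$, and it takes each value on exactly $p^j$ residue classes.

\begin{definition}
A function $f:\Theta\to\R$ is \emph{flat}, with constant $M$, if $|f|\leqslant M$ and if, for every $J\geqslant0$,
\[
|f(\theta)-f(\theta')|\leqslant M(p/q)^J\qquad\text{whenever }\theta\equiv\theta'\bmod m^J.
\]
\end{definition}

For instance $s$ is flat, since $|\sigma(\theta)-\sigma(\theta')|\leqslant q^{-J}$ for such a pair.

\begin{prop}\label{cobound}
For every $c\in(0,1)$ there is a function $E_c$, flat with constant $40m$, such that
\[
E_c(\theta+1)-E_c(\theta)=(c-s(\theta))_+-\frac{c^2}2\qquad\text{for all }\theta\in\Theta.
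\]
\end{prop}

\begin{proof}
The right hand side is $\psi(\sigma(\theta))$, where $\psi(t)=(c-2\|t\|)_+-c^2/2$. The function $\psi$ is $1$-periodic with zero mean, and $\psi'$ has total variation $8$ on the circle. Set $\psi_N(t)=\sum_{l=0}^{N-1}\psi(t+l/N)$. Comparing the Riemann sum $\psi_N'/N$ with $\int_0^1\psi'=0$, we get $|\psi_N'|\leqslant8$ almost everywhere. Since $\psi_N$ has period $1/N$ and zero mean, also $|\psi_N|\leqslant8/N$.

For $\theta\in m^j\Theta$, formula \eqref{split} gives
\[
B_j(\theta):=\sum_{t=0}^{m^j-1}\psi(\sigma(\theta+t))=p^j\psi_{q^j}(\sigma(\theta)).
\]
Therefore
\begin{equation}\label{Bj}
|B_j(\theta)|\leqslant8(p/q)^j,\qquad|B_j(\theta)-B_j(\theta')|\leqslant8p^j|\sigma(\theta)-\sigma(\theta')|.
\end{equation}
For $\theta\in\Theta$ we define
\[
E_c(\theta)=\sum_{j\geqslant0}\ \sum_{0\leqslant l<\theta_j}B_j\Big(lm^j+\sum_{i>j}\theta_im^i\Big).
\]
By \eqref{Bj}, the series converges uniformly and $|E_c|\leqslant16m$.

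Let $\theta\equiv\theta'\bmod m^J$. For $j<J$, the two series have the same number of terms at level $j$, and their arguments are congruent modulo $m^J$. Using the second inequality in \eqref{Bj} for $j<J$ and the first one for $j\geqslant J$, we obtain
\[
|E_c(\theta)-E_c(\theta')|\leqslant8m\sum_{j<J}p^jq^{-J}+16m\sum_{j\geqslant J}(p/q)^j\leqslant40m(p/q)^J.
\]
When $\theta$ is a nonnegative integer, the blocks occurring in the series partition $\{0,\dots,\theta-1\}$, so $E_c(\theta)=\sum_{0\leqslant t<\theta}\psi(\sigma(t))$. The equation thus holds on a dense subset of $\Theta$, and everywhere by continuity.
\end{proof}

We now embed $\Theta$ in $\mathbb C^d=\R^{2d}$ by
\[
\zeta(\theta)=\frac18\sum_{j\geqslant1}4^{-j}\Big(\e\big(2^l\theta/m^j\big)\Big)_{0\leqslant l<d}\ \in\Big[-\frac1{24},\frac1{24}\Big]^{2d}.
\]
The $j$-th term depends only on $\theta$ modulo $m^j$.

\begin{lemma}\label{embed}
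The following holds.
\begin{itemize}
\item[(i)] If $\theta\not\equiv\theta'\bmod m^{J+1}$, then $|\zeta(\theta)-\zeta(\theta')|\geqslant4^{-J}/32$.
\item[(ii)] The components of $w(\theta):=\zeta(\theta+1)-\zeta(\theta)$ and of $w_-(\theta):=w(\theta-1)$ are flat.
\item[(iii)] If $f$ is flat with constant $M$, there is $\hat f\in C^{k+2}(\T^{2d})$, of norm at most $CM$, such that $\hat f\circ\zeta=f$ and the derivatives of $\hat f$ of orders $1,\dots,k+2$ vanish on $\zeta(\Theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume that $\theta\equiv\theta'\bmod m^J$. Then $\theta-\theta'=m^J2^iu$ with $u$ odd and $0\leqslant i<d$. Consider the complex coordinate $l=d-1-i$. The terms with $j\leqslant J$ agree, and those with $j=J+1$ are opposite. Hence the difference is at least $\frac18(2-\frac23)4^{-J-1}\geqslant4^{-J}/32$.

For (ii), the $j$-th term of $w$ depends only on $\theta$ modulo $m^j$, and its coordinates have modulus at most $\pi4^{-j}m^{1-j}$. So $|w(\theta)-w(\theta')|\leqslant Cm^{-J}\leqslant C(p/q)^J$ if $\theta\equiv\theta'\bmod m^J$. The same bound follows for $w_-$.

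By (i) and \eqref{param}, a flat function satisfies $|f(\theta)-f(\theta')|\leqslant CM|\zeta(\theta)-\zeta(\theta')|^{k+3}$. Item (iii) follows by applying Proposition \ref{whitney}, multiplying by a cutoff function and extending periodically.
\end{proof}

\section{Construction of the metric}\label{sec:metric}

\subsection{The invariant set}
Let $A=\{0,1\}^b\subset\Z^b$, and let $S$ be the left shift on sequences $\ba=(a^j)_{j\in\Z}\in A^\Z$. We take a Smale horseshoe with $2^b$ branches, see \cite[Section 2.5]{KH}. It consists of:
\begin{itemize}
\item a smooth diffeomorphism $h$ of $\T^2$, isotopic to the identity with support in $(-\frac18,\frac18)^2$;
\item pairwise disjoint closed intervals $I_a\subset(-\frac18,\frac18)$, for $a\in A$;
\item a continuous injection $\Gamma:A^\Z\to(-\frac18,\frac18)^2$ with $h\circ\Gamma=\Gamma\circ S$, such that the first coordinate of $\Gamma(\ba)$ is interior to $I_{a^0}$.
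\end{itemize}
We fix a smooth $1$-periodic map $\nu:\R\to\R^b$ with $\nu=a$ on $I_a$.

Write $y=(y_1,y_2,z,z',z'')\in\R^2\times\R^{2d}\times\R^{2d}\times\R^{b-4d-2}$, and set
\[
\iota(\ba,\theta)=\big(\Gamma(\ba),\zeta(\theta),0,0\big)\in\big[-\tfrac18,\tfrac18\big]^b,\qquad\Lambda_0=\iota(A^\Z\times\Theta)+\Z^b.
\]

\begin{prop}\label{flow}
There is a $\Z^n$-periodic time dependent vector field $Y(\tau,y)$ on $\R^b$, of class $C^{k+2}$ and vanishing for $\tau$ near $\Z$, whose flow $F_\tau$ has a time one map $F=F_1$ satisfying
\begin{equation}\label{Fmap}
F\big(\iota(\ba,\theta)\big)=\iota(S\ba,\theta+1)+a^0.
\end{equation}
\end{prop}

\begin{proof}
It suffices to write $F$ as a composition of time one maps of periodic vector fields, and to run these one after the other. Apart from $h$, we only use shears, which add to some coordinates a periodic function of the other ones. All these maps commute with integer translations.

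Let $\kappa$ be smooth and $1$-periodic, equal to $0$ on $[-\frac18,\frac18]$ and to $1$ on $[\frac38,\frac58]$. With $(e_i)$ the canonical basis, apply successively
\[
y\mapsto y+\tfrac12\nu_1(y_1)e_2,\qquad y\mapsto y+\kappa(y_2)e_1,\qquad y\mapsto y-\tfrac12\nu_1(y_1)e_2,
\]
and then $y\mapsto y+\sum_{i\geqslant2}\nu_i(y_1)e_i$. If $y_1\in I_a$ and $|y_2|\leqslant\frac18$, the result is $y+a$.

Next, apply $h$ to $(y_1,y_2)$. Finally, let $\vartheta:\R^{2d}\to\R^{2d}$ be smooth, periodic and equal to the identity on $[-\frac18,\frac18]^{2d}$. Apply successively
\[
z'\mapsto z'+\hat w(z),\qquad z\mapsto z+\vartheta(z'),\qquad z'\mapsto z'-\hat w_-(z).
\]
These three shears send $(\zeta(\theta),0)$ to $(\zeta(\theta),w(\theta))$, then to $(\zeta(\theta+1),w(\theta))$, and then to $(\zeta(\theta+1),0)$.
\end{proof}

Let $X=(1,Y)$, a vector field on $\T^n$. Every $x\in\R^n$ can be written uniquely as
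\[
x=\big(N+\tau,F_\tau(y)\big),\qquad N\in\Z,\quad\tau\in[0,1),\quad y\in\R^b.
\]
We call $(N,\tau,y)$ the \emph{flow coordinates} of $x$. In these coordinates $X=\partial_\tau$.

Since $F(\Lambda_0)=\Lambda_0$, the set $\Lambda=\{(\tau,F_\tau(y))\mid\tau\in\R,\ y\in\Lambda_0\}$ is closed, periodic and invariant under $X$. Let $\delta(x)=\operatorname{dist}(x,\Lambda)$. We denote by $y^*$ any point of $\Lambda_0$ nearest to the flow coordinate $y$ of $x$. The flow and its inverse are Lipschitz on bounded time intervals, so
\begin{equation}\label{near}
|y-y^*|\leqslant C\delta(x).
\end{equation}

\subsection{The metric and its subsolutions}
We first choose a periodic function $V\in C^k(\R^n)$ with
\[
C^{-1}\delta^{k+1}\leqslant V\leqslant C\delta^{k+1}.
\]
One may take $V=\sum_{j\geqslant0}2^{-j(k+1)}V_j$, where $V_j$ is the indicator function of $\{\delta\geqslant2^{-j}\}$ mollified at scale $2^{-j-2}$. The series converges in $C^k$ because $\|V_j\|_{C^k}\leqslant C2^{jk}$.

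Let $\chi:[0,1]\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $1$. Set
\[
W(y)=\hat s(z)\sum_{i=1}^b\nu_i(y_1),\qquad\ell=1+\big(b+\|W\|_\infty\big)\|\chi'\|_\infty.
\]
Given a constant $K>0$, we define in flow coordinates
\[
\phi(x)=\ell+\chi'(\tau)W(y)+KV(x)\geqslant1.
\]
Our metric is
\[
g=\phi^2g_0,\qquad\text{where}\quad g_0=\mathrm dx_0^2+\sum_{i=1}^b(\mathrm dx_i-Y_i\,\mathrm dx_0)^2.
\]
It is periodic and of class $C^k$. The frame $X,\partial_{x_1},\dots,\partial_{x_b}$ is orthonormal for $g_0$.

For $c\in(0,1)^b$ we consider the cohomology class
\[
P(c)=(P_0,c),\qquad P_0=\ell-\tfrac12|c|^2>0.
\]
We also define, at a point $y^*=\iota(\ba,\theta)+l$ of $\Lambda_0$,
\begin{equation}\label{Delta}
\Delta_c(y^*)=\sum_{i=1}^b\Big((c_i-s(\theta))_+-a^0_i\,(c_i-s(\theta))\Big)\in[0,b].
\end{equation}
The $i$-th term vanishes if $a_i^0=\mathbf 1_{\{s(\theta)<c_i\}}$, and equals $|c_i-s(\theta)|$ otherwise.

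The next statement is the key to all that follows.

\begin{prop}\label{key}
If $K$ is large enough, the following holds for every $c\in(0,1)^b$. There is $U\in C^1(\R^n)$ such that $U(x)-P(c)\cdot x$ is periodic and
\[
\cR(x,v):=L(x,v)+\tfrac12-DU(x)\cdot v
\]
satisfies
\begin{equation}\label{keyineq}
C^{-1}\Big(\big|v-X/\phi\big|^2+\cE\Big)\leqslant\cR(x,v)\leqslant C\Big(\big|v-X/\phi\big|^2+\cE\Big),
\end{equation}
where $\cE:=\delta(x)^{k+1}+\chi'(\tau)\Delta_c(y^*)$.
\end{prop}

\begin{proof}
Let $E=\sum_iE_{c_i}$, with $E_{c_i}$ given by Proposition \ref{cobound}. Let $\pi:\R^b\to\R^b$ be a fixed smooth map that vanishes on $[-\frac14,\frac14]^b$ and satisfies $\pi(y+l)=\pi(y)+l$ for $l\in\Z^b$. Set
\[
U_0(y)=c\cdot\pi(y)-\hat E(z),\qquad G(y)=U_0(F(y))-U_0(y)-\tfrac12|c|^2,
\]
and define in flow coordinates
\[
U(x)=NP_0+\ell\tau+U_0(y)+\chi(\tau)G(y).
\]
When $x_0$ is close to an integer $N$, on either side of it, this formula reduces to $U(x)=NP_0+\ell(x_0-N)+U_0(x_1,\dots,x_b)$. Hence $U$ is of class $C^1$. Since $G$ is periodic, so is $U-P(c)\cdot x$.

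At $y^*=\iota(\ba,\theta)+l$, formula \eqref{Fmap} and Proposition \ref{cobound} give
\begin{equation}\label{GW}
G(y^*)=c\cdot a^0-\sum_i(c_i-s(\theta))_+=W(y^*)-\Delta_c(y^*).
\end{equation}
The derivatives of orders $1,\dots,k+2$ of $U_0$ and $W$ vanish on $\Lambda_0$. The same is true for $G$, because $F$ preserves $\Lambda_0$. All these derivatives are bounded on $\R^b$, uniformly in $c$. By Taylor's formula and \eqref{near},
\[
|DU_0(y)|+|DG(y)|+|G(y)-G(y^*)|+|W(y)-W(y^*)|\leqslant C_1\delta^{k+1},
\]
where $C_1$ depends neither on $c$ nor on $K$.

Now $DU\cdot X=\ell+\chi'(\tau)G(y)$. In view of \eqref{GW}, we obtain
\begin{equation}\label{DU}
\Big|DU-\big(\ell+\chi'(\tau)W(y^*)-\chi'(\tau)\Delta_c(y^*)\big)\,\mathrm dx_0\Big|_{g_0}\leqslant C_2\delta^{k+1},
\end{equation}
with $C_2$ again independent of $c$ and $K$. The coefficient of $\mathrm dx_0$ in \eqref{DU} is positive by the choice of $\ell$, and $|\mathrm dx_0|_{g_0}=1$. Thus
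\[
|DU|_{g_0}\leqslant\phi-KV-\chi'(\tau)\Delta_c(y^*)+C_3\delta^{k+1}.
\]
We fix $K$ so that $KV\geqslant(C_3+1)\delta^{k+1}$. This inequality and \eqref{DU} then yield
\begin{equation}\label{two}
|DU|_g\leqslant1-\cE/\phi,\qquad|\nabla U-X/\phi|_g=|DU-\phi\,\mathrm dx_0|_g\leqslant C\cE,
\end{equation}
where $\nabla U$ is the gradient with respect to $g$.

As $|X/\phi|_g=1$ and $\cE$ is bounded, \eqref{two} shows that $1-|DU|_g^2$ is comparable to $\cE$ and that $|\nabla U-X/\phi|_g^2\leqslant C\cE$. We conclude by means of the identity
\[
\cR(x,v)=\tfrac12|v-\nabla U|_g^2+\tfrac12\big(1-|DU|_g^2\big).\qedhere
\]
\end{proof}

From now on $K$, and hence the metric $g$, is fixed.

\section{Mather measures for the metric}\label{sec:mather}

For $c\in(0,1)^b$ and $\theta\in\Theta$ we set
\[
a_c(\theta)=\big(\mathbf 1_{\{s(\theta)<c_i\}}\big)_{1\leqslant i\leqslant b}\in A,\qquad y_c(\theta)=\iota\big((a_c(\theta+j))_{j\in\Z},\theta\big).
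\]
Then $\Delta_c(y_c(\theta))=0$ and $F(y_c(\theta))=y_c(\theta+1)+a_c(\theta)$. The integral curve of $X/\phi$ issued from $(0,y_c(\theta))$ reaches $\{x_0=1\}$ after the time $\varrho_c(\theta)=\ell+W(y_c(\theta))$. By \eqref{GW},
\begin{equation}\label{roof}
\varrho_c(\theta)=P_0+c\cdot a_c(\theta)-E(\theta+1)+E(\theta),\qquad E=\sum_iE_{c_i}.
\end{equation}
These curves embed in $\T^n$ the special flow over the odometer with roof function $\varrho_c$. Let $\mu_c$ be the image of its invariant probability measure under $x\mapsto(x,X(x)/\phi(x))$.

\begin{prop}\label{mather}
For every $c\in(0,1)^b$ we have $\Hb(P(c))=1/2$, and $\mu_c$ is the only Mather measure of the class $P(c)$.
\end{prop}

\begin{proof}
Let $\mu$ be a closed measure. Since $U-P(c)\cdot x$ belongs to $C^1(\T^n)$,
\[
\int\big(L-P(c)\cdot v\big)\dd\mu=-\frac12+\int\cR\dd\mu\geqslant-\frac12.
\]
The measure $\mu_c$ is closed, because it comes from an invariant measure of a vector field. Moreover $\cR=0$ almost everywhere for $\mu_c$, by \eqref{keyineq}. According to \eqref{mane}, $\Hb(P(c))=1/2$ and $\mu_c$ is a Mather measure.

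Let $\mu$ be any Mather measure. It is invariant, and $\cR$ vanishes on its support. By \eqref{keyineq}, the orbits in the support are integral curves of $X/\phi$ contained in $\Lambda$, and $\Delta_c=0$ at each of their crossings of $\{x_0\in\Z\}$.

Therefore $\mu$ is the suspension of a probability measure on $A^\Z\times\Theta$, invariant under $(\ba,\theta)\mapsto(S\ba,\theta+1)$ and carried by $\{\Delta_c\circ\iota=0\}$. Its marginal on $\Theta$ is the Haar measure, so $s(\theta)\neq c_i$ almost surely. By \eqref{Delta} we get $a^0=a_c(\theta)$, and by invariance $a^j=a_c(\theta+j)$ for all $j$. Thus $\mu=\mu_c$.
\end{proof}

Let $\cC=\{tP(c)\mid t>0,\ c\in(0,1)^b\}$. If $(Q_0,Q')=tP(c)$, then $Q_0t+\frac12|Q'|^2=\ell t^2$. Solving for $t$, we see that $(t,c)\mapsto tP(c)$ is a diffeomorphism onto the open cone $\cC$, and that
\begin{equation}\label{Hbar}
\Hb(Q_0,Q')=\frac12\left(\frac{Q_0+\sqrt{Q_0^2+2\ell|Q'|^2}}{2\ell}\right)^2\qquad\text{on }\cC.
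\end{equation}
The vector $D\Hb(P(c))$ is normal to the paraboloid $c\mapsto P(c)$, so it is a positive multiple of $(1,c)$.

\section{Asymptotic behavior of the minimizing orbits}\label{sec:proof}

We first study the spectrum of $\mu_c$. This requires the following arithmetic fact.

\begin{lemma}\label{EK}
Let $\mathcal Z$ be the set of $t\in\R$ such that $\{j\geqslant0\mid\|p^jt\|\geqslant1/(2p)\}$ has density zero. Then $\{t/t'\mid t,t'\in\mathcal Z,\ t'\neq0\}$ is Lebesgue negligible.
\end{lemma}

\begin{proof}
Fix $\eps>0$ so small that $\sum_{i\leqslant\eps J}\binom Ji(2p)^i\leqslant p^{J/4}$ for all large $J$. For an integer $R\geqslant1$, let $\mathcal Z_R$ be the set of $t\in[-R,R]$ such that, for all $J\geqslant R$, at most $\eps J$ indices $j<J$ satisfy $\|p^jt\|\geqslant1/(2p)$. These sets increase with $R$ and cover $\mathcal Z$.

Let $N_j$ be an integer nearest to $p^jt$. We always have $|N_{j+1}-pN_j|\leqslant p$, and $N_{j+1}=pN_j$ when $\|p^jt\|<1/(2p)$. So, for large $J$, the integer $N_J$ takes at most $(2R+1)p^{J/4}$ values on $\mathcal Z_R$. Hence $\mathcal Z_R$ is covered by that many intervals of length $p^{-J}$.

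The quotients $t/t'$ with $t,t'\in\mathcal Z_R$ and $|t'|\geqslant1/R$ are then covered by $C_Rp^{J/2}$ intervals of length $C_Rp^{-J}$. We conclude by letting $J\to\infty$ and taking the union over $R$.
\end{proof}

\begin{prop}\label{wm}
For almost every $c\in(0,1)^b$, the geodesic flow is weakly mixing with respect to $\mu_c$.
\end{prop}

\begin{proof}
For almost every $c$, the sequence $(q^jc/2)_j$ is equidistributed in $\T^b$, and $c_1/c_2$ lies outside the negligible set of Lemma \ref{EK}. Fix such a $c$. The flow is ergodic, being a special flow over the odometer. We have to show that it has no eigenvalue $\omega\neq0$.

If $\omega$ is an eigenvalue, there is a measurable function $f_0$ on $\Theta$, of modulus one, with $f_0(\theta+1)=\e(\omega\varrho_c(\theta))f_0(\theta)$. By \eqref{roof}, the function $f=f_0\,\e(\omega E)$ satisfies
\[
f(\theta+m^j)=\e\Big(\omega P_0m^j+\omega\,c\cdot\sum_{t=0}^{m^j-1}a_c(\theta+t)\Big)f(\theta).
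\]
Translations are continuous in $L^1(\Theta)$ and $m^j\to0$ in $\Theta$. The exponential factor therefore tends to $1$ in $L^1(\Theta)$.

Suppose that the digit $\alpha_j$ of $\theta$ is zero. Then adding $t<m^j$ to $\theta$ does not modify any $\beta_i$ with $i\geqslant j$. By \eqref{split},
\[
\sum_{t=0}^{m^j-1}a_c(\theta+t)=p^jM_j(\sigma_j(\theta)),\qquad M_j(u):=\Big(\#\big\{l\in\Z\mid|l+u|<q^jc_i/2\big\}\Big)_{1\leqslant i\leqslant b}.
\]
The event $\{\alpha_j=0\}$ has probability $1/p$. It is independent of $\sigma_j$, which is uniformly distributed. We infer that
\[
\eps_j:=\int_0^1\Big|\e\big(\omega P_0m^j+\omega p^j\,c\cdot M_j(u)\big)-1\Big|\dd u\longrightarrow0.
\]

The function $M_j$ is a step function on $\R/\Z$, and its $i$-th component jumps by $\mp1$ at $\pm q^jc_i/2$. For $\eta>0$, let $\mathcal J_\eta$ be the set of $j$ for which these $2b$ points are at mutual distance at least $\eta$. By equidistribution, $\mathcal J_\eta$ has density at least $1-C\eta$.

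For $j\in\mathcal J_\eta$, the integrand is at most $\eps_j/\eta$ on each interval where $M_j$ is constant. Comparing the two intervals adjacent to $q^jc_i/2$, we find
\[
\big|\e(\omega c_ip^j)-1\big|\leqslant2\eps_j/\eta.
\]
As $\eta$ is arbitrary, $\omega c_i\in\mathcal Z$ for every $i$. If $\omega\neq0$, then $c_1/c_2$ is a quotient of two elements of $\mathcal Z$, against the choice of $c$.
\end{proof}

We turn to the deviations. A backward characteristic need not lie in $\Lambda$. We will find a long time interval on which it follows the odometer closely enough for its loops to be counted.

\begin{prop}\label{dev}
Let $\gamma'<\log p/(2\log q)$. For almost every $c\in(0,1)^b$, every backward characteristic $\xi$ of every solution of \eqref{cell} with $P=P(c)$ satisfies
\[
\max_{-T\leqslant t\leqslant0}|\xi(t)-\xi(0)-tD\Hb(P)|\geqslant T^{\gamma'}\qquad\text{for all large }T.
\]
\end{prop}

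\begin{proof}
By the Borel--Cantelli lemma, almost every $c$ satisfies
\begin{equation}\label{BC}
\|q^jc_1\|\geqslant j^{-2}\qquad\text{for all large }j.
\end{equation}
Fix such a $c$, a solution $u_P$ and a backward characteristic $\xi$ of $u_P$. The constants below may depend on these data, but not on $j$, which is a large integer.

\smallskip
\emph{Step 1: choice of a time interval.}
Equality in \eqref{dom} gives
\[
\int_{-\infty}^0\cR(\xi,\dot\xi)\dd t\leqslant2\sup_x|P\cdot x+u_P(x)-U(x)|<\infty.
\]
Let $C_0=8\max\phi$. Among the first $\lceil j^3(q/p)^j\rceil$ consecutive intervals of length $C_0m^{j+1}$ in $(-\infty,0]$, there is one, say $\mathcal I$, such that
\begin{equation}\label{window}
\int_{\mathcal I}\cR(\xi,\dot\xi)\dd t\leqslant Cj^{-3}(p/q)^j,\qquad\mathcal I\subset[-Cj^3q^{2j},0].
\end{equation}

Since $\xi$ is a unit speed geodesic, the functions $\delta(\xi)$ and $|\dot\xi-X(\xi)/\phi(\xi)|$ are Lipschitz in $t$. By \eqref{keyineq} and \eqref{window}, the $(k+1)$-th power of the first and the square of the second have integrals at most $C(p/q)^j$ on $\mathcal I$. Therefore, on $\mathcal I$,
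\begin{equation}\label{close}
\delta(\xi)+|\dot\xi-X/\phi|\leqslant C(p/q)^{j/(k+2)}=o(4^{-j}),
\end{equation}
where we used \eqref{param}. In particular $1/(2\max\phi)\leqslant\dot\xi_0\leqslant2$ on $\mathcal I$. So $\mathcal I$ contains at least $2m^{j+1}$ consecutive \emph{turns}, the $N$-th turn being the time interval on which $N\leqslant\xi_0<N+1$.

\smallskip
\emph{Step 2: the curve follows the odometer.}
By Lemma \ref{embed}(i) and the disjointness of the intervals $I_a$, two points $\iota(\ba,\theta)+l$ of $\Lambda_0$ at distance $o(4^{-j})$ have the same $l$, the same $a^0$, and the same $\theta$ modulo $m^{j+1}$.

By \eqref{close} and \eqref{near}, during a turn the flow coordinate $y$ of $\xi$ varies by $o(4^{-j})$ and stays within $o(4^{-j})$ of $\Lambda_0$. All the nearest points $y^*$ met during the $N$-th turn thus share a lattice vector $l(N)$, a symbol $a(N)$ and a residue $\theta(N)$ modulo $m^{j+1}$. When a new turn begins, $y$ is replaced by $F(y)$. Hence \eqref{Fmap} yields
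\begin{equation}\label{follow}
l(N+1)=l(N)+a(N),\qquad\theta(N+1)\equiv\theta(N)+1\bmod m^{j+1}.
\end{equation}

\smallskip
\emph{Step 3: counting the loops.}
As $q>8$, we can choose $\beta\in\{0,\dots,q-1\}$ such that $[\beta/q,(\beta+1)/q]$ is at distance at least $1/q$ from $\pm q^jc_1/2+\Z$. By \eqref{follow}, there are $m^j$ consecutive turns in $\mathcal I$ along which $\theta(N)$ takes the values $p\beta m^j+t$, with $0\leqslant t<m^j$.

For $\theta$ in any of these residue classes we have $\sigma_j(\theta)\in[\beta/q,(\beta+1)/q]$. By \eqref{split},
\[
|s(\theta)-c_1|\geqslant q^{-j-1},
\]
and the sign of $s(\theta)-c_1$ depends only on $\lambda_j(\theta)$. The number of these turns on which $s<c_1$ is consequently $p^jM$, for some integer $M$.

Consider one of these turns on which $a_1(N)\neq\mathbf 1_{\{s<c_1\}}$. Then $\Delta_c(y^*)\geqslant q^{-j-1}$ during the whole turn. Moreover $\int\chi'(\tau)\dd t\geqslant1/2$ over the turn, since $\dot\xi_0\leqslant2$. By \eqref{keyineq}, the turn contributes at least $C^{-1}q^{-j}$ to the integral in \eqref{window}. So there are at most $Cj^{-3}p^j$ such turns.

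Along the $m^j$ selected turns, $\xi_0$ increases by $m^j$. By \eqref{follow}, $\xi_1$ increases by $p^jM+O(j^{-3}p^j)+O(1)$. The increment of $\xi_1-c_1\xi_0$ therefore has modulus at least
\[
p^j|M-q^jc_1|-Cj^{-3}p^j-C\geqslant\tfrac12j^{-2}p^j,
\]
where we used \eqref{BC}. The linear form $x_1-c_1x_0$ vanishes on $D\Hb(P)$. Recalling \eqref{window}, we obtain
\[
\max_{-T\leqslant t\leqslant0}|\xi(t)-\xi(0)-tD\Hb(P)|\geqslant C^{-1}j^{-2}p^j\qquad\text{whenever }T\geqslant Cj^3q^{2j}.
\]
The assertion follows by taking, for a given large $T$, the largest admissible $j$.
\end{proof}

The two theorems of the Introduction now follow.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $r$ and $\gamma'$ with
\[
\gamma<\gamma'<\frac{\log p}{2\log q}=\frac r{2r+4k+12},
\]
and let $n\geqslant8(k+r)+27$. Let $g$ and $\cC$ be as in Sections \ref{sec:metric} and \ref{sec:mather}.

By \eqref{Hbar}, on $\cC$ we have $\Hb=\frac12\mathcal N^2$, where $\mathcal N>0$ is the sum of a linear form and of a Euclidean norm. So $\Hb$ is analytic there, and
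\[
D^2\Hb=D\mathcal N\otimes D\mathcal N+\mathcal N\,D^2\mathcal N.
\]
The matrix $D^2\mathcal N(P)$ is nonnegative with kernel $\R P$, while $D\mathcal N(P)\cdot P=\mathcal N(P)>0$. Thus $D^2\Hb$ is positive definite. Uniqueness of the Mather measure follows from Proposition \ref{mather} by homogeneity. This proves (i).

Items (ii) and (iii) follow from Propositions \ref{wm} and \ref{dev}. Indeed, passing from $P(c)$ to $tP(c)$ only rescales time, and the diffeomorphism $(t,c)\mapsto tP(c)$ preserves negligible sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{angles}]
For almost every $P\in\cC$, the measure $\mu_P$ is weakly mixing and the components of $\rho=D\Hb(P)$ are rationally independent. Fix such a $P$ and $t>0$. We regard $X_\eps$ as a real function on $\R^n$, and we write $[X_\eps]_0^t$ for its increment along an orbit in the support of $\mu_P$.

Such an orbit satisfies \eqref{dom} for $P+\eps l$, and gives equality in \eqref{dom} for $P$. Subtracting, we get
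\[
\Omega_\eps:=t\big(\Hb(P+\eps l)-\Hb(P)\big)-\eps[X_\eps]_0^t\geqslant0.
\]
By invariance, $\int[X_\eps]_0^t\dd\mu_P=t\,l\cdot\rho$. Hence $\int\Omega_\eps\dd\mu_P=o(\eps)$, and so $[X_\eps]_0^t\to t\,l\cdot\rho$ in $L^1(\mu_P)$ as $\eps\to0$.

If $\e(X_\eps)$ converged in measure along a sequence $\eps\to0$, its limit would be an eigenfunction of modulus one, with eigenvalue $l\cdot\rho\neq0$. This is excluded by weak mixing.
\end{proof}

\end{document}
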